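\documentclass[11pt,twoside,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{esint}
\usepackage{tikz}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\dist}{dist}

\title[The reverse Faber--Krahn inequality for simplices]
{The reverse Faber--Krahn inequality for the Robin Laplacian on simplices of every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in every dimension and for every negative boundary parameter, the regular simplex uniquely maximizes the first Robin eigenvalue among simplices of given volume, and among simplices of given surface area. The inequality comes with an explicit remainder. First, we construct a symmetrization of simplices which preserves the inradius, decreases the volume and increases the first Robin eigenvalue, for either sign of the parameter. Second, we show that the logarithmic gradient of the first eigenfunction of a regular simplex takes its values in a homothetic copy of that simplex. This gives the monotonicity of the eigenvalue along the dilation flow. No explicit formula for the eigenfunction is used.
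\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Motivation and Background}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded Lipschitz domain and let $\beta\in\R$. The first eigenvalue of the Robin problem
\begin{align*}
\begin{cases}
-\Delta u=\lambda u\quad&\mbox{in $\Omega$,}\\
\partial_\nu u+\beta u=0\quad&\mbox{on $\partial\Omega$,}
\end{cases}
\end{align*}
where $\nu$ is the outward unit normal, is given by
\begin{align}\label{rayleigh}
\lambda_1(\Omega,\beta)=\min_{0\ne u\in H^1(\Omega)}
\frac{\int_\Omega|\nabla u|^2\,dx+\beta\int_{\partial\Omega}u^2\,d\sigma}{\int_\Omega u^2\,dx}.
\end{align}
When $\beta<0$ this eigenvalue is negative, and the natural shape optimization problem is to maximize it.

Bareket \cite{Bar} conjectured that the disk is the maximizer at fixed area. Freitas and Krej\v{c}i\v{r}\'ik \cite{FK} showed that for large $|\beta|$ a spherical shell does better than the ball of the same volume. At fixed surface area the ball is optimal: see \cite{AFK} for planar domains, \cite{BFNT} for convex domains, and \cite{Zhao} for general Lipschitz domains. Hence the volume constraint is the more delicate one, and the answer depends on the class of admissible shapes. Among rectangular boxes the cube is optimal, by separation of variables \cite{Lau}. For the simplest polytopes on which the variables do not separate, one is led to the following question.

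\begin{question}\label{q1}
Let $\beta<0$. Does the regular simplex maximize $\lambda_1(\cdot,\beta)$ among all simplices in $\R^n$ with a given volume, or with a given surface area?
\end{question}

For $n=2$, this is the conjecture studied by Krej\v{c}i\v{r}\'ik, Lotoreichik and Vu \cite{KLV}, whose paper is the closest earlier work. They prove that the equilateral triangle is a local maximizer when $|\beta|$ is small, and they give sufficient conditions for the global inequality at weak and at strong coupling. They make use of the explicit first eigenfunction of the equilateral triangle. For $n\ge3$ no such formula is known, and we are not aware of an earlier answer to Question \ref{q1}, even for tetrahedra.

There are two difficulties. The first is that an upper bound for $\lambda_1$ requires a good test function on the \emph{less} symmetric simplex, whereas Steiner symmetrization produces a function on the more symmetric one. Linear transplantation, as in \cite{PS,LS}, goes in the required direction, but it increases the Dirichlet energy. The second difficulty is that for $\beta<0$ the two terms in the numerator of \eqref{rayleigh} have opposite signs and scale differently. Thus even the comparison of two regular simplices of different sizes does not follow from scaling.

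In this paper we answer Question \ref{q1} affirmatively in all dimensions. Throughout, simplices are open and nondegenerate, and $|T|$, $|\partial T|$ and $r(T)$ denote the volume, the surface area and the inradius of $T$.

\subsection{The reverse Faber--Krahn inequality}
Our main result is the following.

\begin{theorem}\label{main}
Let $n\ge2$ and $\beta<0$. Let $T\subset\R^n$ be a simplex, and let $T^*$ be a regular simplex with $|T^*|=|T|$ or with $|\partial T^*|=|\partial T|$. Then
\begin{align}\label{FK}
\lambda_1(T,\beta)\le\lambda_1(T^*,\beta),
\end{align}
and equality holds if and only if $T$ is regular. Moreover, when $|T^*|=|T|$,
\begin{align}\label{quant}
\lambda_1(T,\beta)+n^2\beta^2\le\frac{|\partial T|}{|\partial T^*|}\Big(\lambda_1(T^*,\beta)+n^2\beta^2\Big)<0 .
\end{align}
\end{theorem}

Inequality \eqref{quant} bounds the eigenvalue deficit from below by a positive multiple of the isoperimetric deficit $|\partial T|/|\partial T^*|-1$. Since $\lambda_1(T,\beta)=\beta|\partial T|/|T|+O(\beta^2)$ as $\beta\to0$, the factor $|\partial T|/|\partial T^*|$ cannot be replaced by any larger number independent of $\beta$.

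Theorem \ref{main} also identifies the simplex with the smallest constant in the trace inequality. For $\kappa>0$, let $C_\kappa(T)$ be the least constant such that
\begin{align*}
\int_{\partial T}u^2\,d\sigma\le C_\kappa(T)\int_T\big(|\nabla u|^2+\kappa^2u^2\big)\,dx\qquad\mbox{for all $u\in H^1(T)$.}
\end{align*}

\begin{corollary}\label{trace}
Let $T$ and $T^*$ be as in Theorem \ref{main}. Then $C_\kappa(T)\ge C_\kappa(T^*)$ for every $\kappa>0$, with equality if and only if $T$ is regular.
\end{corollary}

\subsection{Monotonicity under the bisector symmetrization}
To overcome the first difficulty, we cut a simplex along the bisector of one of its dihedral angles. We then map the two pieces affinely onto the two halves of a mirror-symmetric simplex. The symmetric simplex can be chosen so that the pull-back of every even function has \emph{exactly} the same Rayleigh quotient as the function itself. We call this operation the \emph{bisector symmetrization}. It preserves the inradius, and it leads to the next theorem, in which $\beta$ may have either sign.

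\begin{theorem}\label{inradius}
Let $n\ge2$ and $\beta\in\R\setminus\{0\}$. Let $T\subset\R^n$ be a simplex, and let $T^\sharp$ be a regular simplex with $r(T^\sharp)=r(T)$. Then
\begin{align*}
\lambda_1(T,\beta)\le\lambda_1(T^\sharp,\beta),
\end{align*}
with equality if and only if $T$ is regular.
\end{theorem}

\subsection{A gradient estimate and monotonicity along the dilation flow}
The simplex $T^\sharp$ is no larger than $T^*$, so it remains to compare regular simplices of different sizes. We do this by means of a pointwise estimate.

\begin{theorem}\label{gradient}
Let $\beta<0$. Let $T^*\subset\R^n$ be a regular simplex with outward unit normals $\nu_0,\dots,\nu_n$, and let $u>0$ be its first Robin eigenfunction. Then
\begin{align*}
\nu_i\cdot\nabla u\le|\beta|\,u\quad\mbox{in $T^*$, for $i=0,\dots,n$.}
\end{align*}
In particular, $|\nabla u|\le n|\beta|\,u$ in $T^*$.
\end{theorem}

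In other words, the Robin condition on each facet persists as an inequality in the whole simplex.

\begin{theorem}\label{dilation}
Let $\beta<0$, let $T^*\subset\R^n$ be a regular simplex, and let $\Lambda(t)=\lambda_1(tT^*,\beta)$. Then for every $t>0$,
\begin{align*}
\Lambda(t)+n^2\beta^2<0,\qquad\frac{d}{dt}\Big(t\big(\Lambda(t)+n^2\beta^2\big)\Big)>0 .
\end{align*}
In particular, $\Lambda'(t)>0$.
\end{theorem}

\subsection*{Further Remarks}
The use of transplanted eigenfunctions for upper bounds goes back to P\'olya and Schiffer \cite{PS}. For the Dirichlet problem in the plane, the extremality of regular polygons at fixed inradius was proved by Solynin \cite{Sol} using dissymmetrization; see also Siudeja \cite{Siu} for triangles. The bisector symmetrization shares with dissymmetrization the idea of rebuilding a symmetric function on a less symmetric domain. Its pieces, however, are moved by affine maps rather than by rotations, and the energy is preserved only after the two pieces are added together.

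The proof of Theorem \ref{gradient} is an instance of the invariant convex set principle for elliptic systems (see Weinberger \cite{Wei}). The exponential test function in Section 4 is standard in the study of Robin problems on corners (see \cite{LP}).

\medskip
\noindent\textbf{Outline of the paper.}
Section 2 fixes the notation and collects standard facts. In Section 3, we define the bisector symmetrization and prove Theorem \ref{inradius}. In Section 4, we prove Theorems \ref{gradient} and \ref{dilation}. In Section 5, we deduce Theorem \ref{main} and Corollary \ref{trace}. In Section 6, we allow a different parameter on each facet and state two questions that our method does not answer.

\section{Preliminaries}
The symbol $\fint$ denotes the average over a domain or over a facet.

Let $T$ have vertices $P_0,\dots,P_n$, and let $F_i$ be the relatively open facet opposite to $P_i$. Let $b_0,\dots,b_n$ be the barycentric coordinates, and set
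\begin{align*}
N_i=\nabla b_i,\qquad a_i=|N_i| .
\end{align*}
The vectors $N_i$ span $\R^n$ and their sum is zero. Conversely, any $n+1$ vectors with these two properties arise in this way from a simplex, which is unique up to translation. The height of $T$ over $F_i$ is $1/a_i$, and the outward unit normal on $F_i$ is $-N_i/a_i$. Hence
\begin{align}\label{geometry}
|F_i|=n\,a_i|T|,\qquad
\frac1{r(T)}=\frac{|\partial T|}{n|T|}=\sum_{i=0}^na_i,\qquad
\frac1{|T|}=n!\,\big|\det(N_0,N_2,\dots,N_n)\big| .
\end{align}
The quotient in \eqref{rayleigh} can therefore be written as
\begin{align}\label{quotient}
\mathcal R_T(u)=\Big(\fint_Tu^2\Big)^{-1}\Big(\fint_T|\nabla u|^2+n\beta\sum_{i=0}^na_i\fint_{F_i}u^2\Big),
\end{align}
and the Robin condition reads
\begin{align}\label{bc}
N_i\cdot\nabla u=\beta a_iu\quad\mbox{on $F_i$.}
\end{align}

When \eqref{quotient} is pulled back to a fixed simplex, its coefficients depend continuously on the vertices. By the trace inequality on the fixed simplex, $\lambda_1(T,\beta)$ is then a continuous function of the vertices and of $\beta$, as long as $T$ is nondegenerate.

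The first eigenvalue is simple and has a positive eigenfunction (see \cite{BFK}). In particular, this eigenfunction is invariant under every isometry of $T$. We also need the following standard regularity properties.

\begin{lemma}\label{regularity}
Let $u>0$ be the first Robin eigenfunction of a simplex $T$. Then $u$ is real analytic in $T$ and smooth up to each open facet $F_i$. Moreover,
\begin{align*}
0<\inf_Tu\le\sup_Tu<\infty,\qquad\nabla\log u\in H^1(T;\R^n).
\end{align*}
\end{lemma}

\begin{proof}
The first assertion is classical elliptic regularity. Put the origin at the incenter, so that $x\cdot\nu=r(T)$ on every facet, and let $q(x)=-\beta|x|^2/(2r(T))$. Then $\partial_\nu q=-\beta$, and $\tilde u=e^{-q}u$ is a positive weak solution of
\begin{align*}
\div(e^{2q}\nabla\tilde u)+c\,\tilde u=0\quad\mbox{in $T$},\qquad\partial_\nu\tilde u=0\quad\mbox{on $\partial T$},
\end{align*}
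with $c$ smooth. The local boundedness estimate and the Harnack inequality \cite[Chapter 8]{GT} hold for this problem up to the boundary, after a bi-Lipschitz flattening and an even reflection. This gives the two-sided bound.

On a bounded convex domain, a weak solution of the Neumann problem with Laplacian in $L^2$ belongs to $H^2$ \cite[Theorem 3.2.1.3]{Gri}. Hence $u\in H^2(T)\cap L^\infty(T)$, and $\nabla u\in L^4(T)$ by the Gagliardo--Nirenberg inequality. Therefore $\nabla^2\log u=u^{-1}\nabla^2u-u^{-2}\nabla u\otimes\nabla u$ belongs to $L^2(T)$.
\end{proof}

\section{Monotonicity under the bisector symmetrization}
In this section, we prove Theorem \ref{inradius}. We describe the symmetrization for the edge $P_0P_1$. Any other edge is treated by relabeling.

Let $E=\operatorname{span}(N_2,\dots,N_n)$, which has dimension $n-1$. Let $e$ be the unit normal to $E$ with $\delta:=N_0\cdot e>0$. The vector $e$ is parallel to the edge $P_0P_1$. Set
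\begin{align*}
S=N_0+N_1=-\sum_{l\ge2}N_l\in E,\qquad a=a_0+a_1 .
\end{align*}
There is a unique $z\in E$ such that
\begin{align*}
N_0=\tfrac12S+z+\delta e,\qquad N_1=\tfrac12S-z-\delta e .
\end{align*}

We say that $T$ is \emph{symmetric with respect to $P_0P_1$} if $z=0$. In this case the reflection in $E$ exchanges $N_0$ and $N_1$ and fixes the other $N_l$. Hence a reflection of $T$ exchanges $P_0$ and $P_1$ and fixes the other vertices, and $|P_0P_l|=|P_1P_l|$ for $l\ge2$. It follows that a simplex which is symmetric with respect to all its edges is regular.

By the triangle inequality,
\begin{align}\label{triangle}
a=\big|\tfrac12S+z+\delta e\big|+\big|\tfrac12S-z+\delta e\big|\ge|S+2\delta e|=\sqrt{|S|^2+4\delta^2}.
\end{align}
The two vectors in the middle have the same positive component along $e$. Hence equality holds if and only if they coincide, that is, if and only if $z=0$.

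\begin{definition}
Let $\delta'=\frac12\sqrt{a^2-|S|^2}$. The bisector symmetrization of $T$ with respect to $P_0P_1$ is the simplex $T'$ determined by the vectors
\begin{align*}
N_0'=\tfrac12S+\delta'e,\qquad N_1'=\tfrac12S-\delta'e,\qquad N_l'=N_l\quad(l\ge2).
\end{align*}
\end{definition}

All objects attached to $T'$ carry a prime. By construction, $T'$ is symmetric with respect to $P_0'P_1'$, and
\begin{align}\label{aprime}
a_0'=a_1'=\frac a2,\qquad a_l'=a_l\quad(l\ge2).
\end{align}

\begin{lemma}\label{volume}
We have $r(T')=r(T)$ and $|T'|\le|T|$. The inequality is strict unless $T$ is symmetric with respect to $P_0P_1$.
\end{lemma}

\begin{proof}
By \eqref{geometry} and \eqref{aprime}, the inradii agree and $|T'|/|T|=\delta/\delta'$. By \eqref{triangle}, $\delta'\ge\delta$, with equality if and only if $z=0$.
\end{proof}

We now transplant functions from $T'$ to $T$. Set
\begin{align*}
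w_0=\frac{a_0}a,\qquad w_1=\frac{a_1}a,\qquad g_0=\frac{N_0}{w_0},\qquad g_1=\frac{N_1}{w_1}.
\end{align*}
The argument rests on the relations
\begin{align}\label{key}
w_0+w_1=1,\qquad w_0g_0+w_1g_1=S,\qquad|g_0|=|g_1|=a .
\end{align}

Since $b_i/a_i$ is the distance to the hyperplane of $F_i$, the hyperplane $\{b_0/w_0=b_1/w_1\}$ bisects the dihedral angle between $F_0$ and $F_1$. It meets the edge $P_0P_1$ at $Q=w_0P_0+w_1P_1$, and it divides $T$ into the two simplices
\begin{align*}
T_0=T\cap\Big\{\frac{b_0}{w_0}<\frac{b_1}{w_1}\Big\},\qquad
T_1=T\cap\Big\{\frac{b_1}{w_1}<\frac{b_0}{w_0}\Big\},\qquad|T_k|=w_k|T| .
\end{align*}
In the same way, the mirror of $T'$ divides it into two congruent halves $T_0'$ and $T_1'$. See Figure \ref{fig1}.

\begin{figure}[htp]
\centering
\begin{tikzpicture}[scale=1.15]
\fill[yellow,opacity=0.4] (1.453,0)--(4,0)--(0.8,2)--cycle;
\fill[green,opacity=0.3] (0,0)--(1.453,0)--(0.8,2)--cycle;
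\draw (0,0) node[below]{\small$P_0$}--(4,0) node[below]{\small$P_1$}--(0.8,2) node[above]{\small$P_2$}--cycle;
\draw[dashed] (0.8,2)--(1.453,0) node[below]{\small$Q$};
\node at (2.1,0.55){\small$T_0$};
\node at (0.75,0.55){\small$T_1$};
\draw[->,thick] (4.2,1)--(5.6,1);
\fill[yellow,opacity=0.4] (7.7,0)--(9.53,0)--(7.7,2)--cycle;
\fill[green,opacity=0.3] (5.87,0)--(7.7,0)--(7.7,2)--cycle;
\draw (5.87,0) node[below]{\small$P_0'$}--(9.53,0) node[below]{\small$P_1'$}--(7.7,2) node[above]{\small$P_2'$}--cycle;
\draw[dashed] (7.7,2)--(7.7,0);
\node at (8.3,0.55){\small$T_0'$};
\node at (7.1,0.55){\small$T_1'$};
\end{tikzpicture}
\caption{The bisector symmetrization for $n=2$. Each $T_k$ is mapped affinely onto $T_k'$. The two triangles have the same inradius.}
\label{fig1}
\end{figure}

Let
\begin{align*}
D=\Big\{(\mu,y_2,\dots,y_n):\ \mu>0,\ y_l>0,\ \mu+\sum_{l\ge2}y_l<1\Big\}.
\end{align*}
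For $k=0,1$, the affine coordinates
\begin{align}\label{coordinates}
\mu=\frac{b_k}{w_k},\quad y_l=b_l\quad\mbox{on $T_k$},\qquad\qquad
\mu=2b_k',\quad y_l=b_l'\quad\mbox{on $T_k'$},
\end{align}
identify both $T_k$ and $T_k'$ with $D$. The two resulting affine maps $T_k\to T_k'$ agree on the bisector, where $\mu=1-\sum y_l$. They define a bi-Lipschitz map $\Phi:T\to T'$.

\begin{proposition}\label{transplant}
Let $v\in H^1(T')$ be even with respect to the mirror of $T'$, and let $u=v\circ\Phi$. Then
\begin{align}\label{identities}
\fint_Tu^2=\fint_{T'}v^2,\qquad
\fint_{F_i}u^2=\fint_{F_i'}v^2\quad(0\le i\le n),\qquad
\fint_T|\nabla u|^2=\fint_{T'}|\nabla v|^2 .
\end{align}
Consequently, if $v\ne0$, then $\mathcal R_T(u)=\mathcal R_{T'}(v)$ for every $\beta\in\R$.
\end{proposition}

\begin{proof}
Since $v$ is even, a single function $V(\mu,y)$ on $D$ represents $v$ on $T_0'$ and $T_1'$, and $u$ on $T_0$ and $T_1$, in the coordinates \eqref{coordinates}.

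Affine maps preserve averages. Hence both sides of the first identity equal $\fint_DV^2$. For $i=0,1$, both sides of the second identity equal the average of $V^2$ over the facet $\{\mu=0\}$ of $D$. For $i=l\ge2$, each of $F_l$ and $F_l'$ is cut into two pieces, and each piece corresponds to the facet $\{y_l=0\}$ of $D$. So both sides equal the average of $V^2$ over that facet.

For the third identity, let $X=\sum_{l\ge2}V_{y_l}N_l$, which takes values in $E$. By the chain rule,
\begin{align}\label{chain}
\nabla u=V_\mu\,g_k+X\quad\mbox{on $T_k$},\qquad
\nabla v=V_\mu\big(S+(-1)^k2\delta'e\big)+X\quad\mbox{on $T_k'$}.
\end{align}
Since $|T_k|=w_k|T|$, the relations \eqref{key} give
\begin{align*}
\fint_T|\nabla u|^2=\fint_D\sum_{k=0}^1w_k|V_\mu g_k+X|^2
=\fint_D\Big(a^2V_\mu^2+2V_\mu\,S\cdot X+|X|^2\Big).
\end{align*}
On the other hand, $|S\pm2\delta'e|=a$ and $e\cdot X=0$. Hence the last integrand equals $|\nabla v|^2$ on each half of $T'$. This proves \eqref{identities}.

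Finally, the averages of $u^2$ over $F_0$ and $F_1$ are equal, and $a_0+a_1=a_0'+a_1'$. The last assertion now follows from \eqref{quotient} and \eqref{aprime}.
\end{proof}

\begin{proposition}\label{monotone}
For every $\beta\in\R$ we have $\lambda_1(T,\beta)\le\lambda_1(T',\beta)$. If $\beta\ne0$ and $T$ is not symmetric with respect to $P_0P_1$, then the inequality is strict.
\end{proposition}

\begin{proof}
Let $v>0$ be the first eigenfunction of $T'$. It is even, so Proposition \ref{transplant} applies to $u=v\circ\Phi$ and gives
\begin{align*}
\lambda_1(T,\beta)\le\mathcal R_T(u)=\lambda_1(T',\beta)=:\lambda .
\end{align*}
Suppose that $\beta\ne0$, $z\ne0$ and equality holds. Then $u$ is a first eigenfunction of $T$. We derive a contradiction in three steps.

\smallskip
\emph{Step 1. There is $l\ge2$ with $N_l\cdot(g_0-g_1)\ne0$.}
Otherwise $g_0-g_1=se$ for some $s$, and $s>0$ because $g_0\cdot e>0>g_1\cdot e$. By \eqref{key},
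\begin{align*}
g_0=S+w_1se,\qquad g_1=S-w_0se .
\end{align*}
Since $|g_0|=|g_1|$ and $S\perp e$, we get $w_0=w_1$. Then $N_0-N_1$ is parallel to $e$, which means that $z=0$. This is excluded.

\smallskip
\emph{Step 2. We have $\partial_ev\equiv0$ in $T'$.}
Fix $l$ as in Step 1. A point of the open facet $\{y_l=0\}$ of $D$ corresponds to two points of $F_l$, one on each side of the bisector. The function $u$ has the same value at both. Subtracting the conditions \eqref{bc} at these two points and using \eqref{chain}, we obtain
\begin{align*}
N_l\cdot(g_0-g_1)\,V_\mu=0\quad\mbox{on $\{y_l=0\}$.}
\end{align*}
Since $\partial_ev=2\delta'V_\mu$ on $T_0'$, the function $\partial_ev$ vanishes on a relatively open part of $F_l'$.

The vector $e$ is tangent to $F_l'$, so we may differentiate the Robin condition for $v$ along $e$. Hence the normal derivative of $\partial_ev$ vanishes on the same set. The extension of $\partial_ev$ by zero across this set is then a local weak solution of $-\Delta f=\lambda f$. Such a solution is real analytic, and therefore $\partial_ev\equiv0$.

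\smallskip
\emph{Step 3. Conclusion.}
By Step 2, the condition \eqref{bc} on $F_0'$ becomes
\begin{align*}
S\cdot\nabla v=\beta a\,v .
\end{align*}
Both sides are constant along lines parallel to $e$, and every such line through a point of $T'$ meets $F_0'$. So this identity holds in all of $T'$. Since $|S|<a$, we obtain $|\nabla v|\ge|\beta|v$ in $T'$.

By Lemma \ref{regularity}, $v^m\in H^1(T')$ for every $m\in\R$. Testing the equation for $v$ with $v^m$ gives
\begin{align*}
\lambda\int_{T'}v^{m+1}\,dx=m\int_{T'}v^{m-1}|\nabla v|^2\,dx+\beta\int_{\partial T'}v^{m+1}\,d\sigma .
\end{align*}
If $\beta>0$, this implies $\lambda\ge m\beta^2$ for all $m>0$. If $\beta<0$, it implies $\lambda\le m\beta^2$ for all $m<0$. Both are impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inradius}]
Let $\mathcal C$ be the family of simplices $\tilde T$ with incenter at the origin such that
\begin{align*}
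r(\tilde T)=r(T),\qquad|\tilde T|\le|T|,\qquad\lambda_1(\tilde T,\beta)\ge\lambda_1(T,\beta).
\end{align*}
It contains a translate of $T$.

If $P$ is a vertex of $\tilde T\in\mathcal C$, then $\tilde T$ contains a cone of height $|P|$ over an $(n-1)$-dimensional ball of radius $r(T)$. Hence the vertices of the members of $\mathcal C$ are uniformly bounded. A limit of members of $\mathcal C$ contains a ball of radius $r(T)$, so it is nondegenerate. By continuity, $\mathcal C$ is compact.

Let $\hat T$ be a member of $\mathcal C$ with the least volume. By Lemma \ref{volume} and Proposition \ref{monotone}, every bisector symmetrization of $\hat T$ belongs to $\mathcal C$ after a translation. By minimality and Lemma \ref{volume}, $\hat T$ is symmetric with respect to all its edges. Thus $\hat T$ is congruent to $T^\sharp$, and
\begin{align}\label{both}
\lambda_1(T,\beta)\le\lambda_1(T^\sharp,\beta),\qquad|T^\sharp|\le|T| .
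\end{align}

If $T$ is not regular, choose an edge with respect to which it is not symmetric, and let $T'$ be the corresponding symmetrization. By Proposition \ref{monotone}, and by \eqref{both} applied to $T'$,
\begin{align*}
\lambda_1(T,\beta)<\lambda_1(T',\beta)\le\lambda_1(T^\sharp,\beta).
\end{align*}
This finishes the proof.
\end{proof}

\section{The gradient estimate and monotonicity along the dilation flow}
In this section, we prove Theorems \ref{gradient} and \ref{dilation}. We write $\gamma=-\beta>0$ and place the center of the regular simplex $T^*$ at the origin. Its outward unit normals satisfy $\nu_i\cdot\nu_j=-1/n$ for $i\ne j$. Let
\begin{align*}
K=\{\xi\in\R^n:\ \xi\cdot\nu_i\le\gamma\mbox{ for }i=0,\dots,n\}.
\end{align*}
This is the closed regular simplex with vertices $-n\gamma\nu_i$. In particular, $|\xi|\le n\gamma$ on $K$.

Let $\Pi:\R^n\to K$ be the nearest point projection. The following lemma uses the fact that the dihedral angles of $K$ are not obtuse.

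\begin{lemma}\label{projection}
If $\xi\cdot\nu_j=\gamma$, then $(\xi-\Pi\xi)\cdot\nu_j=0$.
\end{lemma}

\begin{proof}
We have $(\xi-\Pi\xi)\cdot\nu_j=\gamma-\Pi\xi\cdot\nu_j\ge0$. Suppose that this number is positive. Then the $j$-th constraint is not active at $\Pi\xi$. Since $\xi-\Pi\xi$ lies in the normal cone of $K$ at $\Pi\xi$, we can write $\xi-\Pi\xi=\sum_{i\ne j}t_i\nu_i$ with $t_i\ge0$. Hence $(\xi-\Pi\xi)\cdot\nu_j=-\frac1n\sum t_i\le0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gradient}]
Let $\xi=\nabla\log u$. We must show that $\xi$ takes its values in $K$. Let $\Gamma$ be the union of the closed faces of $T^*$ of dimension $n-2$. By Lemma \ref{regularity}, $\xi\in H^1(T^*)$ and $\xi$ is smooth on $\overline{T^*}\setminus\Gamma$.

\smallskip
\emph{Step 1. The system satisfied by $\xi$.}
Differentiating $\Delta\log u+|\nabla\log u|^2=-\lambda_1(T^*,\beta)$, we get
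\begin{align}\label{system}
\div(u^2\nabla\xi_k)=0\quad\mbox{in $T^*$},\qquad k=1,\dots,n .
\end{align}
On the facet $F_j$ the Robin condition says that $\xi\cdot\nu_j=\gamma$. Differentiating this along a tangent vector $\tau$ gives $\nabla^2\log u\,(\tau,\nu_j)=0$. Since the Hessian is symmetric,
\begin{align}\label{normal}
\partial_{\nu_j}\xi\ \mbox{ is parallel to $\nu_j$ on $F_j$.}
\end{align}

\smallskip
\emph{Step 2. A subsolution with zero Neumann data.}
Let $\Psi(\xi)=\sqrt{1+\dist(\xi,K)^2}$. This function is convex, and its gradient
\begin{align*}
\nabla\Psi(\xi)=\frac{\xi-\Pi\xi}{\Psi(\xi)}
\end{align*}
is bounded and Lipschitz. Hence $G:=\Psi(\xi)$ belongs to $H^1(T^*)$. By \eqref{normal} and Lemma \ref{projection},
\begin{align}\label{neumann}
\nabla\Psi(\xi)\cdot\partial_\nu\xi=0\quad\mbox{on $\partial T^*\setminus\Gamma$.}
\end{align}

Write $\Psi_k$ for the partial derivatives of $\Psi$. Since $\nabla\Psi$ is a monotone map, passing to the limit in difference quotients gives
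\begin{align*}
\sum_k\nabla\big(\Psi_k(\xi)\big)\cdot\nabla\xi_k\ge0\quad\mbox{almost everywhere in $T^*$.}
\end{align*}
Let $\eta\ge0$ be a Lipschitz function on $\overline{T^*}$ which vanishes near $\Gamma$. Multiply \eqref{system} by $\eta\Psi_k(\xi)$, sum over $k$ and integrate by parts. The boundary term vanishes by \eqref{neumann}, and we obtain
\begin{align}\label{sub}
\int_{T^*}u^2\,\nabla\eta\cdot\nabla G\,dx
=-\int_{T^*}\eta\,u^2\sum_k\nabla\big(\Psi_k(\xi)\big)\cdot\nabla\xi_k\,dx\le0 .
\end{align}

\smallskip
\emph{Step 3. Removing the set $\Gamma$.}
Let $\rho=\dist(\cdot,\Gamma)$. For small $\varepsilon>0$, define
\begin{align*}
\zeta_\varepsilon=
\begin{cases}
0&\mbox{if $\rho\le\varepsilon^2$,}\\
\log(\rho/\varepsilon^2)/|\log\varepsilon|&\mbox{if $\varepsilon^2<\rho<\varepsilon$,}\\
1&\mbox{if $\rho\ge\varepsilon$.}
\end{cases}
\end{align*}
Since $|T^*\cap\{\rho<s\}|\le Cs^2$, we have $\int_{T^*}|\nabla\zeta_\varepsilon|^2\,dx\le C/|\log\varepsilon|$. Fix $M>1$ and take $\eta=\zeta_\varepsilon\min(G,M)$ in \eqref{sub}. Then
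\begin{align*}
\int_{\{G<M\}}\zeta_\varepsilon\,u^2|\nabla G|^2\,dx
\le M\|u\|_{L^\infty}^2\,\|\nabla\zeta_\varepsilon\|_{L^2}\,\|\nabla G\|_{L^2}.
\end{align*}
Letting $\varepsilon\to0$ and then $M\to\infty$, we find that $G$ is constant.

Since $u$ is invariant under all isometries of $T^*$, we have $\xi(0)=0\in K$. Hence $G\equiv1$, that is, $\xi\in K$ everywhere in $T^*$.
\end{proof}

Next, we apply this estimate along the dilation flow.

\begin{proof}[Proof of Theorem \ref{dilation}]
Let $\xi_0=-n\gamma\nu_0$ and $f(x)=e^{\xi_0\cdot x}$. Then $\xi_0\cdot\nu_i=\gamma$ for $i\ge1$, and $\xi_0\cdot\nu_0<\gamma$. By the divergence theorem,
\begin{align*}
2n^2\gamma^2\int_{tT^*}f^2\,dx=\int_{\partial(tT^*)}(\xi_0\cdot\nu)f^2\,d\sigma<\gamma\int_{\partial(tT^*)}f^2\,d\sigma .
\end{align*}
Since $|\nabla f|^2=n^2\gamma^2f^2$, using $f$ in \eqref{rayleigh} gives $\Lambda(t)<-n^2\beta^2$. This is the first assertion.

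Pulling \eqref{rayleigh} back to $T^*$, we have
\begin{align*}
t\Lambda(t)=\min\Big\{\frac1t\int_{T^*}|\nabla v|^2\,dx+\beta\int_{\partial T^*}v^2\,d\sigma:\ v\in H^1(T^*),\ \int_{T^*}v^2\,dx=1\Big\}.
\end{align*}
This is a simple eigenvalue of an analytic family of forms. Hence it is differentiable, and its derivative is the derivative of the form evaluated at the minimizer \cite[Chapter VII]{Kato}. If $u_t$ denotes the $L^2$-normalized first eigenfunction of $tT^*$, this gives
\begin{align*}
\frac{d}{dt}\big(t\Lambda(t)\big)=-\int_{tT^*}|\nabla u_t|^2\,dx .
\end{align*}
By Theorem \ref{gradient}, $|\nabla u_t|\le n|\beta|u_t$. The inequality is strict near the origin, where $\nabla u_t$ vanishes. Therefore
\begin{align*}
\frac{d}{dt}\big(t\Lambda(t)\big)>-n^2\beta^2,
\end{align*}
which is the second assertion. Together, the two assertions give $t\Lambda'(t)>-\Lambda(t)-n^2\beta^2>0$.
\end{proof}

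\begin{remark}
As $t\to0$, we have $t\Lambda(t)=\lambda_1(T^*,t\beta)/t\to n\beta/r(T^*)$. Hence Theorem \ref{dilation} also gives the two-sided estimate
\begin{align*}
-n^2\beta^2+\frac{n\beta}{r(T^*)}<\lambda_1(T^*,\beta)<-n^2\beta^2\qquad\mbox{for all $\beta<0$.}
\end{align*}
\end{remark}

\section{The reverse Faber--Krahn inequality}
We now combine the two monotonicity results.

\begin{proof}[Proof of Theorem \ref{main}]
Let $t=r(T)/r(T^*)$, so that $T^\sharp=tT^*$ is a regular simplex with the same inradius as $T$. By \eqref{both}, $|T^\sharp|\le|T|$. By \eqref{geometry}, it follows that $|\partial T^\sharp|\le|\partial T|$. Under either constraint, we conclude that $t\le1$. Theorems \ref{inradius} and \ref{dilation} now give
\begin{align*}
\lambda_1(T,\beta)\le\Lambda(t)\le\Lambda(1)=\lambda_1(T^*,\beta).
\end{align*}
If $T$ is not regular, the first inequality is strict. If $T$ is regular, it is congruent to $T^*$. This proves \eqref{FK} and its equality case.

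Since $t\le1$, Theorem \ref{dilation} also yields
\begin{align*}
\lambda_1(T,\beta)+n^2\beta^2\le\Lambda(t)+n^2\beta^2\le\frac1t\Big(\Lambda(1)+n^2\beta^2\Big)<0 .
\end{align*}
When $|T|=|T^*|$, we have $1/t=|\partial T|/|\partial T^*|$ by \eqref{geometry}. This is \eqref{quant}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{trace}]
Let $\beta=-1/C_\kappa(T^*)$. The constant $C_\kappa(T^*)$ is attained, because the trace operator is compact. Hence $\lambda_1(T^*,\beta)=-\kappa^2$.

If $T$ is not regular, Theorem \ref{main} gives $\lambda_1(T,\beta)<-\kappa^2$. The first eigenfunction $u$ of $T$ then satisfies
\begin{align*}
C_\kappa(T^*)\int_T\big(|\nabla u|^2+\kappa^2u^2\big)\,dx<\int_{\partial T}u^2\,d\sigma .
\end{align*}
Therefore $C_\kappa(T)>C_\kappa(T^*)$.
\end{proof}

\section{Further remarks on Question \ref{q1}}
The identities \eqref{identities} hold facet by facet, so the method allows a different parameter on each facet. For $\boldsymbol\beta=(\beta_0,\dots,\beta_n)\in\R^{n+1}$, let $\lambda_1(T,\boldsymbol\beta)$ be the first eigenvalue with parameter $\beta_i$ on $F_i$. Define the mean parameter by
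\begin{align*}
\bar\beta=\frac1{|\partial T|}\sum_{i=0}^n\beta_i|F_i|=r(T)\sum_{i=0}^na_i\beta_i .
\end{align*}

\begin{proposition}
Let $T$, $T^*$ and $T^\sharp$ be as in Theorems \ref{main} and \ref{inradius}. Then
\begin{align*}
\lambda_1(T,\boldsymbol\beta)\le\lambda_1(T^\sharp,\bar\beta).
\end{align*}
If $\bar\beta<0$, then also $\lambda_1(T,\boldsymbol\beta)\le\lambda_1(T^*,\bar\beta)$.
\end{proposition}

\begin{proof}
Equip the symmetrization $T'$ with the parameters
\begin{align*}
\beta_0'=\beta_1'=w_0\beta_0+w_1\beta_1,\qquad\beta_l'=\beta_l\quad(l\ge2).
\end{align*}
They lie in the interval $I=[\min\beta_i,\max\beta_i]$. Since $a_0'\beta_0'+a_1'\beta_1'=a_0\beta_0+a_1\beta_1$, the mean parameter is unchanged. The first eigenfunction of $(T',\boldsymbol\beta')$ is even, so \eqref{identities} gives $\lambda_1(T,\boldsymbol\beta)\le\lambda_1(T',\boldsymbol\beta')$.

Now repeat the compactness argument in the proof of Theorem \ref{inradius} for pairs consisting of a simplex and a parameter vector in $I^{n+1}$ with mean $\bar\beta$. We obtain a vector $\boldsymbol\beta^\sharp$ with mean $\bar\beta$ such that $\lambda_1(T,\boldsymbol\beta)\le\lambda_1(T^\sharp,\boldsymbol\beta^\sharp)$.

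The first eigenfunction of $(T^\sharp,\bar\beta)$ has the same $L^2$ norm on every facet. Using it as a test function gives $\lambda_1(T^\sharp,\boldsymbol\beta^\sharp)\le\lambda_1(T^\sharp,\bar\beta)$. The last assertion follows from Theorem \ref{dilation}.
\end{proof}

We close with two questions that are not settled by the present method. For $\beta>0$, the regular polygon minimizes $\lambda_1(\cdot,\beta)$ among polygons with a given area and number of sides \cite{Poly}. Our symmetrization produces only upper bounds, and so it does not address the corresponding problem for simplices.

\begin{question}
Let $\beta>0$ and $n\ge3$. Does the regular simplex minimize $\lambda_1(\cdot,\beta)$ among simplices of given volume?
\end{question}

Proposition \ref{transplant} uses the fact that all facets but two are parallel to the chosen edge. This fails for general polygons and polytopes.

\begin{question}
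Let $\beta<0$ and $N\ge4$. Does the regular $N$-gon maximize $\lambda_1(\cdot,\beta)$ among convex $N$-gons of given area?
\end{question}

\end{document}
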